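\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Dominating Sets in Nearly 6-Regular\\ Triangulations of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Pelsmajer (2011) proved that an $n$-vertex triangulation of a surface of
Euler genus $g$, with at most $t$ vertices of degree other than~$6$, can be
dominated by $n(1/6+\epsilon)+O((g^3+gt^2)/\epsilon)$ vertices. We remove the
$\epsilon$ and make the additive term linear: $n/6+24t+35g$ vertices suffice.
For plane triangulations of maximum degree at most~$6$ we obtain $n/6+250$, in
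place of $n/6+1.05\times10^7$.

The additive term has the best possible order on non-orientable surfaces for all
$t\ge1$, and on every surface once $t\ge 2g+48$. In particular, the genus cannot
be dropped from the bound: we construct arbitrarily large triangulations in which
all vertices but one have degree~$6$ and the domination number is at least
$3(n-1)/17$.
\end{abstract}

\textbf{Math. Subj. Class.}: 05C69, 05C10

\section{Introduction}\label{S:intro}

Apart from the triangular grid, all graphs below are finite, and all are simple.

A set $D$ of vertices of a graph $G$ {\em dominates} the vertices in $D$ and
their neighbors. The least size of a set that dominates all of $G$ is the
{\em domination number} $\gamma(G)$. A {\em triangulation} of a surface is an
embedded graph all of whose faces are triangles. We call a vertex of a
triangulation {\em irregular} if its degree is not~$6$.

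Matheson and Tarjan~\cite{MT} showed that $\gamma(G)\le n/3$ for every
$n$-vertex plane triangulation $G$. Their bound was carried over to other
surfaces in~\cite{PZ,HKN,FM}. In the plane it was lowered for large $n$ to
$17n/53$ by \v{S}pacapan~\cite{Sp}, and then to $2n/7$ by Christiansen, Rotenberg,
and Rutschmann~\cite{CRR}. The following remains open.

\begin{conjecture}[Matheson and Tarjan~\cite{MT}]\label{C:MT}
If $n$ is large enough, then $\gamma(G)\le n/4$ for all $n$-vertex plane
triangulations $G$.
\end{conjecture}

King and Pelsmajer~\cite{KP} verified Conjecture~\ref{C:MT} when the maximum
degree is at most~$6$. For the same class, Liu and Pelsmajer~\cite{LP} proved
$\gamma(G)\le n/6+1.05\times10^7$; examples in~\cite{KP} show that the
coefficient $1/6$ cannot be lowered. The main theorem of~\cite{LP} concerns
triangulations of a surface of Euler genus $g$ with at most $t$ irregular
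vertices. It says that for each $\epsilon>0$,
\[
\gamma(G)\le n\left(\tfrac16+\epsilon\right)+c,
\]
where $c=O((g^3+gt^2)/\epsilon)$ for $g\ge1$, and $c=O(t^2/\epsilon)$ for the
sphere. Even with the best choice of $\epsilon$, this leaves an error of order
$\sqrt n$, and it gives no information unless $t=O(\sqrt n)$. We know of no later
improvement. Our main result has an error that is independent of $n$ and linear
in $t$ and $g$.

\begin{theorem}\label{T:main}
If $G$ is an $n$-vertex triangulation of a surface of Euler genus $g$ with at
most $t$ irregular vertices, then
\[
\gamma(G)\le \frac n6+24t+35g .
\]
\end{theorem}

We record three consequences. The last one places no restriction on the vertices
of high degree.

\begin{corollary}\label{C:main}
Let $G$ be an $n$-vertex triangulation of a surface of Euler genus $g$.
\begin{enumerate}
\item[(i)] If $g=0$ and $G$ has maximum degree at most $6$, then
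$\gamma(G)\le n/6+250$.
\item[(ii)] If $g=0$ and at most $n/288$ vertices are irregular, then
$\gamma(G)\le n/4$.
\item[(iii)] If at most $s$ vertices have degree less than $6$, then
$\gamma(G)\le n/6+96s+179g$.
\end{enumerate}
\end{corollary}

It is natural to ask whether the genus belongs in Theorem~\ref{T:main} at all.
When $g$ is much larger than $t$, some irregular vertices have very high degree,
and such vertices should make domination easier. Nevertheless, no bound of the
form $n/6+c(t)$ holds on all surfaces, even for $t=1$.

\begin{theorem}\label{T:one}
For each $g\ge3$, the non-orientable surface of Euler genus $g$ has a
triangulation $G$ with $n=17(g-1)+1$ vertices, exactly one of them irregular,
such that
\[
\gamma(G)\ge \frac{3(n-1)}{17}=\frac n6+\frac{g-2}6 .
\]
\end{theorem}

Moreover, all three terms of our bounds are needed at the same time.

\begin{theorem}\label{T:lower}
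Let $S$ be a surface of Euler genus $g$.
\begin{enumerate}
\item[(i)] If $S$ is non-orientable, $g\ge3$, and $t\ge6$, then $S$ has
arbitrarily large triangulations with at most $t$ irregular vertices and
$\gamma\ge n/6+t/12+g/6-3$.
\item[(ii)] If $s\ge12$, then $S$ has arbitrarily large triangulations with at
most $s$ vertices of degree less than $6$, at most $4s+2g$ irregular vertices,
and $\gamma\ge n/6+s/3+g/4-6$.
\end{enumerate}
\end{theorem}

Thus Corollary~\ref{C:main}(iii) is best possible on every surface, up to the
values of the two constants. To compare with Theorem~\ref{T:main}, let $c(S,t)$
be the supremum of $\gamma(G)-n/6$ over the triangulations of $S$ with at most
$t$ irregular vertices. Theorems~\ref{T:main}, \ref{T:one}, and~\ref{T:lower}
give
\[
\frac{t+g}{12}-7\le c(S,t)\le 24t+35g
\]
if $S$ is non-orientable with $g\ge3$ and $t\ge1$, and also if $S$ is arbitrary
and $t\ge 2g+48$. We have not determined the order of $c(S,t)$ when $S$ is
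orientable and $t$ is much smaller than $g$.

\begin{question}
Is $c(S,t)=O(t+1)$ uniformly over all orientable surfaces $S$?
\end{question}

Theorem~\ref{T:main} is proved in Section~\ref{S:main}. The starting point is due
to King and Pelsmajer~\cite{KP}: cut the surface open along a smallest subgraph
through the irregular vertices, map the resulting disk to the triangular grid,
and pull back a dominating set of density $1/7$. As in~\cite{KP,LP}, narrow
cylinders need separate treatment. The new step is a local account of the cost
of the cut. Each vertex of the cut costs $2/7$. Unless it is near a branching
point or an irregular vertex, or lies in a narrow cylinder, we assign to it
twelve vertices of its own, each of which saves $1/6-1/7=1/42$.
Section~\ref{S:cyl} supplies dominating sets for the cylinders, and
Section~\ref{S:lower} contains the proofs of Theorems~\ref{T:one}
and~\ref{T:lower}.

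\section{Definitions and Preliminaries}\label{S:def}

We write $|P|$ for the number of edges of a path $P$, and $N[X]$ for the set of
vertices dominated by $X$. A {\em surface} is a closed connected $2$-manifold.
Its {\em Euler genus} is $2$ minus its Euler characteristic. Our results are
trivial for the triangle on the sphere, so we assume that triangulations have at
least four vertices. They are then simplicial complexes of minimum degree at
least~$3$, and Euler's formula reads
\begin{equation}\label{eq:euler}
\sum_{v}(\deg(v)-6)=6(g-2).
\end{equation}
We regard each face as a Euclidean equilateral triangle of side~$1$, so that the
surface is flat away from the irregular vertices.

The triangular grid $G_\infty$ has vertex set $\Z^2$, with two vertices adjacent
when their difference is $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. We draw it in
the plane with equilateral faces. Distance in $G_\infty$ is given by the norm
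$\|(x,y)\|=\max\{|x|,|y|,|x+y|\}$, whose balls are regular hexagons. The set
\[
D_\infty=\{(x,y): x\equiv 2y \pmod 7\}
\]
has exactly one vertex in each closed neighborhood. It has seven translates, and
they partition $\Z^2$.

A simplicial map between triangulated surfaces, possibly with boundary, is
{\em non-folding} if it sends triangles to triangles, and sends any two triangles
with a common edge to different triangles. If two non-folding maps agree on a
triangle, then they agree on each triangle that shares an edge with it. If an
interior vertex and its image both have degree~$6$, then a non-folding map is an
isomorphism between the six triangles at one and the six triangles at the other.

The next lemma is from~\cite{KP}; it appears in this generality
in~\cite[Section~4]{LP}.

\begin{lemma}[King and Pelsmajer]\label{L:develop}
A triangulated disk whose interior vertices all have degree $6$ has a non-folding
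map to $G_\infty$.
\end{lemma}

We also need a map in the opposite direction.

\begin{lemma}\label{L:hexagon}
Let $x$ be a vertex of a triangulation $G$ such that all vertices at distance
less than $m$ from $x$ have degree $6$, where $m\ge1$. Let $B_m$ be the hexagon of
radius $m$ about a vertex $o$ of $G_\infty$. Then each isomorphism from the six
triangles at $o$ to the six triangles at $x$ extends to a non-folding map
$\psi\colon B_m\to G$. This map is a local isometry on the interior of $B_m$.
\end{lemma}

\proof
Suppose that $\psi$ is defined on $B_j$, where $1\le j<m$. If $v$ is a vertex on
the boundary of $B_j$, then $\psi(v)$ has degree~$6$, so $\psi$ extends uniquely
to an isomorphism on the six triangles at $v$. The extensions at two consecutive
boundary vertices agree on the triangle beyond their common edge. Each vertex of
$B_{j+1}$ outside $B_j$ is adjacent either to one boundary vertex of $B_j$ or to
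two consecutive ones. Hence the extensions combine to a non-folding map on
$B_{j+1}$. The last assertion holds because $\psi$ is an isomorphism on the six
triangles at each interior vertex of $B_m$.
\qed

Finally, we need dominating sets of $G_\infty$ that wrap around narrow cylinders.
The proof of the following lemma is postponed to Section~\ref{S:cyl}.

\begin{lemma}\label{L:cyl}
Let $\tau\in\Z^2$ satisfy $\tau=0$ or $3\le\|\tau\|\le12$. Then there is a random
dominating set $R$ of $G_\infty$ such that always $R+\tau=R$, and
$\Pr(v\in R)\le1/6$ for each vertex $v$.
\end{lemma}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Let $G$ be an $n$-vertex triangulation of a surface $S$ of Euler genus $g$. Let
$U$ be the set of irregular vertices; if there are none, let $U$ consist of one
arbitrary vertex. We will prove that
\begin{equation}\label{eq:goal}
\gamma(G)\le \frac n6+\frac{71}{3}|U|+\frac{104}{3}(g-1).
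\end{equation}
Since $|U|\le\max\{t,1\}$, this implies Theorem~\ref{T:main}.

\subsection{A smallest cut graph}

Call a subgraph of $G$ {\em admissible} if it is connected, it contains $U$, and
every closed curve in $S$ is homotopic to a closed walk in it. For example, $G$
is admissible. Let $H$ be an admissible subgraph with as few edges as possible.
Every leaf of $H$ is in $U$.

A simple closed curve disjoint from $H$ has even intersection number with every
closed curve, so it separates $S$. Since $H$ is connected, it follows that each
face of $H$ is an open disk. An edge between two different faces could be
deleted, because it is homotopic to the rest of the boundary of either face.
Therefore $H$ has just one face, and $|E(H)|=|V(H)|+g-1$. Also $|E(H)|\ge3$: if
$g\ge1$ then $H$ has a cycle, and if $g=0$ then $|U|\ge4$ by~(\ref{eq:euler}).

A {\em node} is a vertex of $H$ that is in $U$ or has degree at least~$3$ in $H$.
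The nodes divide $H$ into {\em branches} $x_0x_1\cdots x_\ell$, where $x_0$ and
$x_\ell$ are nodes, possibly equal, and the internal vertices are not nodes.
Suppose that there are $\nu$ nodes and $b$ branches. Then $b=\nu+g-1$ and
$2b\ge|U|+3(\nu-|U|)$, so
\begin{equation}\label{eq:nodes}
\nu\le 2|U|+2g-2\qquad\text{and}\qquad b\le 2|U|+3g-3 .
\end{equation}

Cutting $S$ along $H$ yields a triangulated disk $\Delta$. Let
$\pi\colon\Delta\to S$ be the map that undoes the cut, and let $d$ denote
distance in the graph of $\Delta$. The interior vertices of $\Delta$ correspond
to the vertices of $G$ outside $H$, and they have degree~$6$. Each branch
$P=x_0\cdots x_\ell$ has two edge-disjoint copies $x_0'\cdots x_\ell'$ and
$x_0''\cdots x_\ell''$ on the boundary cycle of $\Delta$, which we call its
{\em sides}. We say that $P$ is {\em untwisted} if its sides run in opposite
directions around this cycle, and {\em twisted} otherwise.

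Minimality of $H$ is used through the following exchange argument. Erickson and
Har-Peled~\cite{EH} use a similar one to show that a minimum cut graph is made up
of shortest paths.

\begin{lemma}\label{L:exchange}
Let $A$ be an arc of the boundary of $\Delta$ with ends $p$ and $q$, and let $K$
be a subpath of a branch. If $A$ contains one copy of $K$ and no edge of the
other copy, then $d(p,q)\ge|K|$.
\end{lemma}

\proof
Let $Q$ be a shortest $p,q$-path in $\Delta$. The copy of $K$ in $A$ is homotopic
in $\Delta$, with its ends fixed, to the walk $W$ made from $Q$ and the two
remaining pieces of $A$. Obtain $H'$ from $H$ by deleting the edges and internal
vertices of $K$ and adding $\pi(W)$. Then $H'$ is connected and contains $U$. A
closed walk in $H$ that never backtracks can use an edge of $K$ only by
traversing all of $K$, and we may reroute it along $\pi(W)$. So $H'$ is
admissible. The two pieces of $A$ contain no copy of an edge of $K$, and hence
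$|E(H')|\le|E(H)|-|K|+|Q|$. By minimality, $|Q|\ge|K|$.
\qed

For a branch $x_0\cdots x_\ell$, put $m_i=\min\{i,\ell-i\}$.

\begin{lemma}\label{L:dist}
Let $P=x_0\cdots x_\ell$ be a branch. The following statements hold, and they
remain true if the two sides are interchanged.
\begin{enumerate}
\item[(a)] $d(x_i',x_j')=|i-j|$ for all $i,j$.
\item[(b)] If $P$ is untwisted, then $d(x_i',x_j'')\ge|i-j|$ for all $i,j$.
\item[(c)] If $q$ is a boundary vertex with $d(x_i',q)<m_i$, then either $q=x_j'$
for some $j$, or $P$ is untwisted and $q=x_j''$ for some $j$.
\item[(d)] The distance in $G$ from $x_i$ to $U$ is at least $m_i$.
\end{enumerate}
\end{lemma}

\proof
For (a) and (b), apply Lemma~\ref{L:exchange} to the part of $P$ between $x_i$
and $x_j$.

For (c), note that $0<i<\ell$, and suppose that $q$ is not on the side
$x_0'\cdots x_\ell'$. If $q$ is not an internal vertex of the other side, then
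the other side lies in one of the two arcs between $x_i'$ and $q$. The remaining
arc contains $x_0'\cdots x_i'$ or $x_i'\cdots x_\ell'$, so $d(x_i',q)\ge m_i$ by
Lemma~\ref{L:exchange}. Now let $q=x_j''$ with $0<j<\ell$, and let $P$ be twisted.
One arc from $x_i'$ to $q$ begins with $x_i'\cdots x_\ell'$ and ends with
$x_0''\cdots x_j''$. Apply Lemma~\ref{L:exchange} to this arc, with
$K=x_i\cdots x_\ell$ if $j\le i$ and $K=x_0\cdots x_i$ if $j>i$. Again
$d(x_i',q)\ge m_i$.

For (d), define $\mu$ on $V(H)$ by $\mu(x_i)=m_i$ on every branch, so that $\mu$
vanishes at the nodes. By (a)--(c), $\mu(\pi(p))-\mu(\pi(q))\le d(p,q)$ for all
boundary vertices $p,q$. A path in $G$ from $x_i$ to $U$ is divided by its
vertices in $H$ into pieces, each of which is the image of a path in $\Delta$
between boundary vertices. Summing over the pieces shows that its length is at
least $m_i$.
\qed

\subsection{Ribs and tubes}

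We give each side a {\em height function} $h$ on $V(\Delta)$. If the branch is
twisted, the side $x_0'\cdots x_\ell'$ gets $h(v)=d(x_0',v)$, and the other side
gets $h(v)=d(x_0'',v)$. If the branch is untwisted, both sides get
\[
h(v)=\min\{d(x_0',v),\,d(x_0'',v)\}.
\]
Heights of adjacent vertices differ by at most~$1$. By Lemma~\ref{L:dist}(a,b),
the vertex with index $i$ on a side has height $i$ for the function of that side.

Let $p$ be a copy of an internal vertex $x_i$ of a branch, and let $h$ belong to
the side containing $p$. Define the {\em level} $L(p)=\{v:h(v)=i\}$, and put
\[
r(p)=r_i=\min\left\{6,\left\lfloor\frac{m_i-1}2\right\rfloor\right\}.
\]
Observe that $2r_i<m_i$. Call the two copies of an internal vertex of an
untwisted branch {\em partners}. Partners have the same level.

\begin{lemma}\label{L:level}
Let $p$ be a copy of an internal vertex of a branch.
\begin{enumerate}
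\item[(a)] $L(p)$ contains a path from $p$ to another boundary vertex.
\item[(b)] If $q\ne p$ is a boundary vertex in $L(p)$ and $d(p,q)\le2r(p)$, then
$p$ and $q$ are partners.
\item[(c)] Let $q\ne p$ also be a copy of an internal vertex of a branch. If some
$v\in L(p)\cap L(q)$ has $d(p,v)\le r(p)$ and $d(q,v)\le r(q)$, then $p$ and $q$
are partners.
\end{enumerate}
\end{lemma}

\proof
Say that $p=x_i'$. Each triangle has zero or two edges whose ends have heights
$i$ and $i+1$. Starting from the boundary edge $x_i'x_{i+1}'$, follow such edges
from triangle to triangle until another boundary edge is reached. That edge is
not on the side containing $p$, so it is not incident to $p$. The ends of height
$i$ of the edges visited form a walk in $L(p)$. This proves (a).

Part (b) is immediate from Lemma~\ref{L:dist}(c). In (c), we may assume that
$r(p)\ge r(q)$, so $d(p,q)\le2r_i<m_i$. By Lemma~\ref{L:dist}(c), $q$ is on the
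same side as $p$ or on the other side of the same untwisted branch. In either
case $p$ and $q$ use the same height function. Since $L(p)$ meets $L(q)$, they
have the same index, and so they are partners.
\qed

Call an internal vertex $x_i$ of an untwisted branch {\em thin} if the level
$L(x_i')$ contains an $x_i',x_i''$-path of length at most $2r_i$. In that case,
fix such a path $Q_i$. By Lemma~\ref{L:level}(b), the internal vertices of $Q_i$
are interior to $\Delta$. There are at most $11$ of them.

Now let $x_i$ be an internal vertex of any branch that is not thin, and let $p$
be either copy of it. By Lemma~\ref{L:level}(a,b), a shortest path in $L(p)$ from
$p$ to another boundary vertex has length greater than $2r_i$. Fix such a path,
and call its initial segment of length $r_i$ the {\em rib} at $p$. All vertices
of the rib other than $p$ are interior to $\Delta$.

The ribs and the paths $Q_i$, taken over all branches, are pairwise disjoint.
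Indeed, each vertex of $Q_i$ is within distance $r_i$ of an end of $Q_i$. So by
Lemma~\ref{L:level}(c), two of these paths can meet only if they are the ribs at
partners $x_i'$ and $x_i''$. But then $x_i$ would be thin.

Suppose that a branch $P$ has thin vertices, and let $x_\alpha$ be the first and
$x_\beta$ the last. We {\em mark} $x_\alpha$ and $x_\beta$. If $\alpha<\beta$,
then the paths
\[
Q_\alpha,\qquad x_\alpha'\cdots x_\beta',\qquad Q_\beta,\qquad
x_\alpha''\cdots x_\beta''
\]
bound a disk $\Delta_P\subseteq\Delta$, and we call the annulus $\pi(\Delta_P)$
the {\em tube} of $P$. An internal vertex $x_i$ of a branch is {\em exposed} if
the branch has no thin vertices, or if $i<\alpha$ or $i>\beta$.

A path that starts outside $\Delta_P$ can enter it only through $Q_\alpha$ or
$Q_\beta$. Hence the disks $\Delta_P$ are disjoint from each other and from the
ribs at copies of exposed vertices.

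Let $F$ be the set of nodes and marked vertices. Let $n_1$ be the number of
vertices of $G$ in tubes, let $n_0$ be the number that are neither in $F$ nor in
a tube, and let $n_e$ be the number of exposed vertices. Then
\begin{equation}\label{eq:counts}
|F|\le\nu+2b\qquad\text{and}\qquad n_0+n_1\le n-\nu .
\end{equation}

The two ribs of an exposed vertex $x_i$ account for $1+2r_i$ of the vertices
counted by $n_0$, and different exposed vertices give disjoint sets. If
$m_i\ge13$, then $1+2r_i>12$. If $m_i=1,2,\ldots,12$, then $1+2r_i$ falls short of
$12$ by $11,11,9,9,\ldots,1,1$, respectively, and these numbers sum to $72$. Each
value of $m_i$ occurs at most twice on a branch. Therefore
\begin{equation}\label{eq:ribs}
12n_e\le n_0+144b .
\end{equation}

\subsection{Every tube maps to a cylinder}

Let $\varphi\colon\Delta\to G_\infty$ be a non-folding map, as in
Lemma~\ref{L:develop}. Consider a branch $P=x_0\cdots x_\ell$. Let $T'$ and $T''$
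be the triangles of $\Delta$ on the edges $x_0'x_1'$ and $x_0''x_1''$. There is a
unique automorphism $\sigma=\sigma_P$ of $G_\infty$ that takes $\varphi(x_0')$ to
$\varphi(x_0'')$, takes $\varphi(x_1')$ to $\varphi(x_1'')$, and does not take
$\varphi(T')$ to $\varphi(T'')$. Since the internal vertices of $P$ have
degree~$6$, the same description of $\sigma$ holds at each later edge of $P$, by
induction. Thus $\sigma\varphi(x_i')=\varphi(x_i'')$ for all $i$, and we have the
following.
\begin{quote}
$(*)$ For $0<i<\ell$, the map $\varphi$ on the triangles at $x_i'$ and the map
$\sigma^{-1}\varphi$ on the triangles at $x_i''$ together identify the six
triangles of $G$ at $x_i$ with the six triangles of $G_\infty$ at
$\varphi(x_i')$.
\end{quote}
If $P$ is untwisted, then $\Delta$ lies to the left of one side and to the right
of the other. In this case $\sigma$ preserves orientation, so it is a translation
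or a rotation.

\begin{lemma}\label{L:translation}
If $P$ has a thin vertex, then $\sigma_P$ is translation by a vector $\tau_P$
with $\tau_P=0$ or $3\le\|\tau_P\|\le12$.
\end{lemma}

\proof
Let $x_i$ be thin, let $o=\varphi(x_i')$, and let $B$ be the hexagon of radius
$m_i$ about $o$. By Lemmas~\ref{L:dist}(d) and~\ref{L:hexagon}, the identification
in $(*)$ extends to a non-folding map $\psi\colon B\to G$. Since $|Q_i|<m_i$, the
walk $\varphi(Q_i)$ stays in the interior $B^\circ$ of $B$. In particular,
\[
\|\sigma(o)-o\|\le|Q_i|\le 2r_i\le12\qquad\text{and}\qquad\sigma(o)\in B^\circ .
\]

The non-folding maps $\psi\varphi$ and $\pi$ agree on the triangles at $x_i'$.
Moving along $Q_i$ one vertex at a time, we find that they agree on the triangles
at $x_i''$. On these triangles we also have $\psi\sigma^{-1}\varphi=\pi$,
by~$(*)$. Hence $\psi\sigma=\psi$ on some triangle at $o$. Both maps are local
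isometries on the convex open set $\Omega=B^\circ\cap\sigma^{-1}(B^\circ)$, which
contains $o$. It follows that $\psi\sigma=\psi$ on all of $\Omega$.

Suppose that $\sigma$ is a nontrivial rotation, with center $z$. Its linear part
$\rho$ satisfies $\|\rho v-v\|\ge\|v\|$ for all $v$. Indeed, for the angles
$\pm60^\circ$, the map $\rho-I$ is a rotation by $\pm120^\circ$ and preserves the
norm. For the other angles it multiplies Euclidean length by at least $\sqrt3$,
while the norm lies between the Euclidean length and $2/\sqrt3$ times that
length. So $\|z-o\|\le\|\sigma(o)-o\|<m_i$, and $z\in\Omega$. But then $\psi$ is
not injective near $z$, a contradiction.

Thus $\sigma$ is translation by some $\tau$ with $\|\tau\|\le12$, and
$\psi(o+\tau)=\psi(o)$. If $\|\tau\|\in\{1,2\}$, then $o$ and $o+\tau$ lie in the
closed neighborhood of an interior vertex of $B$. This is impossible, since
$\psi$ is injective on such a neighborhood.
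\qed

\subsection{Finishing the proof of Theorem~\ref{T:main}}

Let $R_0$ be a uniformly random translate of $D_\infty$. For each branch $P$ with
a tube, let $R_P$ be a random set given by Lemma~\ref{L:cyl} for $\tau_P$,
independent of $R_0$. We add four random sets to $F$ to obtain a dominating set
of $G$.

\medskip\noindent
{\bf Vertices outside $H$ and the tubes.}
Obtain $V_0$ from $V(\Delta)$ by deleting, for each disk $\Delta_P$, the vertices
of $\Delta_P$ that are not on $Q_\alpha$ or $Q_\beta$. If a vertex lies in no
$\Delta_P$, then it and all its neighbors are in $V_0$. Let
\[
D_1=\{\pi(v): v\in V_0,\ \varphi(v)\in R_0\}\setminus F .
\]
If $v$ is an interior vertex of $\Delta$, then $\varphi$ maps its closed
neighborhood onto that of $\varphi(v)$. So $F\cup D_1$ dominates each vertex of
$G$ that is outside $H$ and the tubes.

The vertices $v\in V_0$ with $\pi(v)\notin F$ consist of $n_0-n_e$ interior
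vertices outside the disks $\Delta_P$, two copies of each exposed vertex, and at
most $22b$ internal vertices of the paths $Q_\alpha,Q_\beta$. Hence
\[
\E|D_1|\le\tfrac17(n_0+n_e+22b).
\]

\medskip\noindent
{\bf Exposed vertices.}
The exposed vertices of a branch form at most two subpaths, which we call
{\em runs}. Consider a run with $j$ vertices. Each of them is incident to four
edges outside $H$. Name the sides so that the copies $x_i''$ of the run have, in
total, at most $2j$ incidences with non-boundary edges of $\Delta$. Let $Y$ be the
set of other ends of these edges.

Suppose that $x_i$ and $x_{i+1}$ are in the run. By Lemma~\ref{L:dist}(a), the
third vertex of the triangle on $x_i''x_{i+1}''$ is neither $x_{i-1}''$ nor
$x_{i+2}''$. So it is joined to both $x_i''$ and $x_{i+1}''$ by non-boundary
edges. It follows that $|Y|\le2j-(j-1)=j+1$.

For each run, put into $D_2$ the vertices $\pi(y)$ such that $y\in Y$ and
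$\sigma_P^{-1}\varphi(y)\in R_0$. Let $x_i$ be in the run. By $(*)$, the vertex of
$R_0$ that dominates $\varphi(x_i')$ is either $\varphi(v)$, where $v$ is $x_i'$
or a neighbor of it, or $\sigma_P^{-1}\varphi(y)$, where $y\in Y$ is a neighbor of
$x_i''$. Thus $F\cup D_1\cup D_2$ dominates all exposed vertices, and
\[
\E|D_2|\le\tfrac17(n_e+2b).
\]

\medskip\noindent
{\bf Interiors of tubes.}
For each branch $P$ with a tube, put into $D_3$ the vertices $\pi(v)$ such that
$v\in V(\Delta_P)$ and $\varphi(v)\in R_P$. Since $R_P+\tau_P=R_P$, the two copies
of a vertex of $P$ give the same condition. Therefore
\[
\E|D_3|\le\tfrac16 n_1 .
\]
The set $D_3$ dominates each vertex of the tube that is not on $\pi(Q_\alpha)$ or
$\pi(Q_\beta)$. For the vertices $x_i$ with $\alpha<i<\beta$, this follows
from~$(*)$.

\medskip\noindent
{\bf Boundaries of tubes.}
It remains to dominate $\pi(v)$ when $v$ is an internal vertex of one of the paths
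$Q_\alpha,Q_\beta$ that bound a disk $\Delta_P$. Let $D_4$ be the set of these
vertices $\pi(v)$ that are not dominated by $F\cup D_1\cup D_3$.

Of the six edges at $v$, two are on the path. Suppose that $a$ of the others lie
in $\Delta_P$, so that $4-a$ do not. If $F\cup D_1$ fails to dominate $\pi(v)$,
then $R_0$ contains the image of the other end of one of the $a$ inner edges. If
$D_3$ fails to dominate $\pi(v)$, then $R_P$ contains the image of the other end
of one of the $4-a$ outer edges. By independence, both happen with probability at
most $\frac a7\cdot\frac{4-a}6\le\frac2{21}$. Hence
\[
\E|D_4|\le\tfrac2{21}\cdot22b .
\]

\medskip
The set $F\cup D_1\cup D_2\cup D_3\cup D_4$ always dominates $G$.
By~(\ref{eq:ribs}),
\[
\E|D_1|+\E|D_2|\le\frac{n_0+2n_e+24b}7\le\frac{n_0}6+\frac{48b}7 .
\]
Together with~(\ref{eq:counts}), this yields
\[
\gamma(G)\le \nu+2b+\frac{n-\nu}6+\frac{48b}7+\frac{44b}{21}
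\le\frac n6+\frac{5\nu}6+11b .
\]
Now~(\ref{eq:nodes}) gives~(\ref{eq:goal}), and Theorem~\ref{T:main} is proved.
\qed

\noindent{\bf Proof of Corollary~\ref{C:main}.}
In (i), we have $|U|\le12$ by~(\ref{eq:euler}), so~(\ref{eq:goal}) gives
$\gamma(G)\le n/6+284-104/3<n/6+250$. Part (ii) is immediate from
Theorem~\ref{T:main}. In (iii), equation~(\ref{eq:euler}) shows that at most
$3s+6g$ vertices have degree greater than~$6$. So Theorem~\ref{T:main} applies
with $t=4s+6g$.
\qed

\section{Proof of Lemma~\ref{L:cyl}}\label{S:cyl}

This lemma is a periodic form of the cylinder lemma of Liu and
Pelsmajer~\cite[Section~4.2]{LP}, and the patterns in Cases~1 and~2 below are
theirs. They handle the remaining widths with thirteen diagrams. By using all
three directions of the grid, we need only a few explicit sets.

It suffices to find a dominating set of density at most $1/6$ that is invariant
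under a finite-index subgroup of $\Z^2$ containing $\tau$; a uniformly random
translate of it then serves as $R$. For $\tau=0$ we use $D_\infty$, so assume that
$3\le\|\tau\|\le12$.

The {\em type} of $\tau=(x,y)$ is the multiset $\{|x|,|y|,|x+y|\}$. Its largest
member is $\|\tau\|$, which is the sum of the other two. Vectors of the same type
are equivalent under the symmetries of $G_\infty$. So for any positive member $k$
of the type, we may assume that $\tau=(c,k)$ for some integer $c$.

{\em Row} $j$ is the set of vertices with second coordinate $j$. The vertex
$(p,j)$ dominates positions $p-1,p,p+1$ in row $j$, positions $p-1,p$ in row
$j+1$, and positions $p,p+1$ in row $j-1$.

\medskip\noindent
{\bf Case 1} $k$ can be chosen to be a multiple of $3$.

Take the even positions in rows $0,3,\ldots,k-3$, and extend by $\tau$. Every
second vertex of a row suffices to dominate that row and both adjacent rows. The
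density is $1/6$.

\medskip\noindent
{\bf Case 2} $k$ can be chosen even and at least $4$.

Since $k/2\ge2$, there are integers $0=p_0,p_1,\ldots,p_{k/2}$ with
$p_{i+1}-p_i\in\{0,1\}$ and $p_{k/2}\equiv c\pmod3$. In row $2i$ take the
positions congruent to $p_i$ modulo~$3$, and extend by $\tau$. The even rows are
dominated. In row $2i+1$, positions $p_i-1$ and $p_i$ (modulo $3$) are dominated
from row $2i$, and position $p_i+1$ is dominated from row $2i+2$. The density is
again $1/6$.

\medskip\noindent
{\bf Case 3} Neither of the above.

All members of the type are in $\{0,1,2,5,7,11\}$, so the type is $\{0,5,5\}$,
$\{0,7,7\}$, $\{2,5,7\}$, or $\{0,11,11\}$.

For $\tau=(7,0)$, use $D_\infty$.

For $\tau=(5,0)$, use $\{(0,0),(2,0),(2,2),(4,3)\}+5\Z^2$, which has density
$4/25$. Modulo $5$, the first two vertices dominate row $0$, all of row $1$ except
position $3$, and all of row $4$ except position $4$. The other two vertices
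dominate rows $2$ and $3$ and the two missing positions.

Finally, let $\tau=(c,k)$ be $(-5,7)$ or $(-11,11)$. For $1\le j\le k$, take the
positions congruent to $2j+2$ modulo $7$ in row $j$. In row $1$, take the
positions congruent to $2$ as well. Extend by $\tau$. Rows $2,\ldots,k-1$ are
dominated, as they are by a translate of $D_\infty$. Since
$2k+2\equiv c\pmod7$, the chosen residues are $5$ in row $-1$, $0$ in row $0$, and
$2$ and $4$ in row $1$. In row $0$, the residues $4,5$ are dominated from row
$-1$, the residues $6,0,1$ from row $0$, and the residues $2,3$ from row $1$. In
row $1$, the residues $6,0$ are dominated from row $0$, and the others from row
$1$. The density is $(k+1)/(7k)$, which is less than $1/6$.
\qed

\section{Triangulations with large domination number}\label{S:lower}

\subsection{Proof of Theorem~\ref{T:one}}

Let $M$ have vertices $a_j$ for $j\in\Z_3$ and $b_j,c_j,d_j$ for $j\in\Z_6$. For
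each $j\in\Z_6$, it has the six triangles
\[
a_ja_{j+1}b_j,\quad b_{j-1}b_ja_j,\quad
b_jb_{j+1}c_j,\quad c_{j-1}c_jb_j,\quad
c_jc_{j+1}d_j,\quad d_{j-1}d_jc_j,
\]
where the subscript of $a$ is read modulo~$3$. This is a triangulated M\"obius
band, with central cycle $a_0a_1a_2$ and boundary $d_0d_1\cdots d_5$. Its $15$
interior vertices have degree~$6$, and each boundary vertex lies in three
triangles. Let
\[
X=\{a_0,a_1,a_2\}\cup\{b_0,\ldots,b_5\}\cup\{c_2\}.
\]
Then $N[X]$ has $17$ vertices, namely the interior vertices, $d_1$, and $d_2$.

\begin{lemma}\label{L:mobius}
No two vertices of $M$ dominate $X$.
\end{lemma}

\proof
Consider which vertices of the cycle $b_0\cdots b_5$ are dominated by a given
vertex. The vertex $a_j$ dominates $b_{j-1},b_j,b_{j+2},b_{j+3}$, no three of
which are consecutive. The vertex $b_j$ dominates three consecutive vertices,
$c_j$ dominates two consecutive vertices, and $d_j$ dominates none.

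Suppose that $v$ and $w$ dominate $X$, where $v$ dominates $c_2$. Then $v$ is not
on the central cycle, so it misses three consecutive vertices of $b_0\cdots b_5$.
This forces $w=b_j$ for some $j$, and then $v=b_{j+3}$. Neither of these is
adjacent to $a_{j+2}$, a contradiction.
\qed

Take copies $M_1,\ldots,M_{g-1}$ of $M$. For $i<g-1$, glue the path
$d_0d_1d_2d_3$ of $M_i$ to the path $d_0d_5d_4d_3$ of $M_{i+1}$. Then glue the
path $d_0d_1d_2d_3$ of $M_{g-1}$ to the path $d_3d_4d_5d_0$ of $M_1$. Call the
result $G$.

All copies of $d_0$ and $d_3$ become one vertex $u$. Going around $u$, we pass
through the copies of $d_0$ in order and then through the copies of $d_3$ in
order, so the triangles at $u$ form a single cycle. The neighbors of $u$ are the
vertices $c_0,c_1,c_3,c_4,d_1,d_2$ of all the bands, and these $6(g-1)$ vertices
are distinct. Every other boundary vertex is identified with one vertex of a
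different band, and it then has six distinct neighbors.

Thus $G$ is a simple triangulation of a non-orientable surface. It has
$17(g-1)+1$ vertices, and only $u$ is irregular. By~(\ref{eq:euler}), the surface
has Euler genus $g$. The $g-1$ copies of $N[X]$ are pairwise disjoint, and by
Lemma~\ref{L:mobius} a dominating set has at least three vertices in each of
them. Hence $\gamma(G)\ge3(g-1)$.
\qed

\subsection{Proof of Theorem~\ref{T:lower}}

A {\em stack} is a sequence of disjoint $3$-cycles $T_1,\ldots,T_{k+2q}$, where
$k\ge3$, in which consecutive cycles are joined by six triangles so as to span an
octahedron. It triangulates an annulus, and its interior vertices have degree~$6$.

Let $D$ be a dominating set, and let $y_i=|D\cap V(T_i)|$. A vertex of
$T_{i\pm1}$ has only two neighbors in $T_i$, so $y_{i-1}+2y_i+y_{i+1}\ge2$ for
$1<i<k$. Summing these inequalities gives
\begin{equation}\label{eq:stack}
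y_1+\cdots+y_k\ge\frac{k-2}2 .
\end{equation}

The vertices of the last $2q$ cycles are covered by $2q$ disjoint faces: take two
opposite faces of the octahedron on $T_{k+2i-1}\cup T_{k+2i}$ for each $i$. Call
these faces {\em sockets}. To {\em insert} a triangulation $J$ in a socket, we
delete the interiors of the socket and of one face of $J$, and identify their
boundaries. This does not affect~(\ref{eq:stack}). We use three choices of $J$.
\begin{itemize}
\item $K_4$ on the sphere, as in the examples of Matheson and Tarjan~\cite{MT}.
The new vertex has degree~$3$, and $D$ must contain a vertex of $J$.
\item $K_6$ on the projective plane. The three new vertices have degree~$5$, and
$D$ must contain a vertex of $J$.
\item $K_{3,3,3}$ on the torus, that is, $G_\infty/3\Z^2$. The six new vertices
have degree~$6$, and two of them lie in each part. No single vertex dominates all
six, so $D$ must contain two vertices of $J$.
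\end{itemize}

For (i), start with the triangulation from Theorem~\ref{T:one}. The face
$d_0d_1c_1$ of $M_1$ has no vertex in a copy of $X$. Delete its interior, join its
boundary to $T_1$ by six triangles as in an octahedron, and let $T_{k+2q}$ bound a
face. Take $q=\lfloor(t-3)/8\rfloor$, and insert $K_4$ in every socket. At most
$3+\max\{3,8q\}\le t$ vertices are irregular. We have
\[
n=17(g-1)+1+3k+8q\qquad\text{and}\qquad\gamma\ge3(g-1)+\frac{k-2}2+2q .
\]
Since $q\ge(t-10)/8$, it follows that
\[
\gamma-\frac n6\ge\frac{g-2}6-1+\frac{2q}3\ge\frac t{12}+\frac g6-3 .
\]

For (ii), write $g=2h+e$, where $e=0$ if $S$ is orientable and $e\in\{1,2\}$
otherwise. Let $p=s-12$ and $q=\lceil(p+h+e)/2\rceil$. Let both ends of the stack
bound faces, and insert $p$ copies of $K_4$, $h$ copies of $K_{3,3,3}$, and $e$
copies of $K_6$. This gives a triangulation of $S$ in which at most one socket is
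unused. At most $p+3e+6\le s$ vertices have degree less than~$6$, and at most
$4p+3h+6e+6\le4s+2g$ vertices are irregular. We have
\[
n\le3k+4p+9h+6e+3\qquad\text{and}\qquad\gamma\ge\frac{k-2}2+p+2h+e .
\]
Since $h\ge(g-2)/2$, it follows that
\[
\gamma-\frac n6\ge\frac p3+\frac h2-\frac32\ge\frac s3+\frac g4-6 .
\]
In both parts, $k$ may be arbitrarily large.
\qed

\end{document}
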